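# A short existence proof for graphs of prescribed Gaussian curvature in Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Smith's existence theorem for hypersurfaces of constant Gaussian curvature lying between two convex barriers in a Hadamard manifold. The proof also shows that its hypotheses of stability and rigidity are unnecessary.

## 1 - Introduction.

Throughout, $M$ is a **Hadamard manifold** of dimension $n+1$: it is complete, simply connected and non-positively curved. An immersed hypersurface with exterior unit normal $N$ has shape operator $A=\bar\nabla N$, which we identify with its second fundamental form. Its **Gaussian curvature** is $\det A$. We call it **convex** when $A\geq0$ and **strictly convex** when $A>0$.

Finding a strictly convex hypersurface with given boundary and Gaussian curvature is a problem of Monge-Ampère type. The estimates of Caffarelli, Nirenberg & Spruck [2] were developed to treat it in the presence of a barrier by Guan & Spruck [10] and Guan [9] in Euclidean space, by Rosenberg & Spruck [15] in hyperbolic space, and by Sui [20] in space forms. In variable curvature, Nehring [14] considered barriers of a special kind, and Labourie [13] considered three-dimensional Hadamard manifolds. Smith [17] then solved the problem for graphs between a stable and rigid pair of barriers in any Hadamard manifold, and went on to treat parametric problems with smooth barriers in [18] and [19]. Our subject is the main result, Theorem 1.1, of [17].

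Let $S$ be a compact $n$-manifold with smooth boundary $\Gamma$, and let $\Sigma_0$ be a smooth, convex immersion of $S$ into $M$ with exterior normal $N_0$ and shape operator $A_0$. Set
$$
\mathcal E(x,t)=\operatorname{Exp}(tN_0(x)).
$$
The **graph** of a function $u$ on $S$ is the hypersurface $x\mapsto\mathcal E(x,u(x))$, and its exterior side is that of increasing $t$. A Lipschitz graph satisfies a lower curvature bound **in the weak (Alexandrov) sense** at a point if some smooth, convex hypersurface is an exterior tangent to it at that point and satisfies the bound there.

**Theorem 1.1**

*Let $k$ be a positive constant or, more generally, a smooth, positive function on $M$. Suppose that $\Sigma_0$ has Gaussian curvature less than $k$. Let $\hat\Sigma$ be the graph of a Lipschitz function $\hat u\geq0$ vanishing on $\Gamma$. Suppose that, for some $\epsilon>0$, $\hat\Sigma$ has Gaussian curvature at least $k+\epsilon$ and second fundamental form at least $\epsilon$, in the weak sense, at every interior point. Then there is a function $u$ on $S$, smooth up to the boundary, such that:*

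*(i) $0\leq u\leq\hat u$, and in particular $u$ vanishes on $\Gamma$;*

*(ii) the graph of $u$ is strictly convex; and*

*(iii) the graph of $u$ has Gaussian curvature $k$.*

*Remark:* Theorem 1.1 of [17] is this statement with $k$ constant and with the additional hypotheses that $(\Sigma_0,\hat\Sigma)$ be stable and rigid. The "graphs below $\Sigma_0$" of that paper are described by the function $f=-u$.

*Remark:* The argument of [17] takes $\Sigma_0$ to be strictly convex. In that case our proof ends in Section 8.

Like Smith's, our proof combines a-priori estimates with a parity argument. It is simpler in three respects.

First, we deform from an equation for which $\Sigma_0$ is automatically the unique solution and is non-degenerate. We do so in a region slightly larger than the one between the barriers, so that every comparison is a second derivative test at an interior point. Stability, local and global rigidity, the strong maximum principle and the boundary point lemma are then not needed to control the deformation.

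Second, the boundary estimate is not built from a subsolution. It uses one explicit strictly convex function defined along the whole boundary. This replaces the construction of [17, §5], which localises at a boundary point, changes the base hypersurface, and uses the concavity of $\det^{1/n}$ together with convexity in the gradient. Since $\hat u$ is never differentiated, it need not be smoothed.

Third, the boundary and interior curvature estimates both follow from a single short maximum principle, Lemma 5.1.

We use no result of [17]. From elliptic theory we quote only the Evans-Krylov and Schauder theorems, which are also quoted there. The material is arranged in the following order:

(a) Sections 2 and 3 set up the equation and extract the two facts that we need about $\hat\Sigma$;

(b) Sections 4 to 7 contain the a-priori estimates;

(c) Section 8 proves Theorem 1.1 for strictly convex $\Sigma_0$, and Section 9 removes this restriction;

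(d) Section 10 records the origins of the ideas used; and

(e) Appendix A proves the standard parity lemma.

## 2 - The Equation of a Graph.

For a non-zero $\xi\in TS$, the field $J(t)=D\mathcal E_{(x,t)}\xi$ is a normal Jacobi field with $J'(0)=A_0\xi$. Since $M$ is non-positively curved, $\langle J,J'\rangle$ is non-decreasing. For $t\geq0$ it is therefore at least $A_0(\xi,\xi)\geq0$, and in particular $J$ does not vanish. Thus $\mathcal E$ is a local diffeomorphism on
$$
Y=S\times[-\delta_0,T],\qquad T=\max\hat u+1,
$$
for some $\delta_0\in(0,1)$. We work in $Y$ with the pulled-back metric $\bar g$, which has the following properties.

**(C)** *The metric has the form $\bar g=dt^2+g_t$, where $\partial_tg_t\geq0$ for $t\geq0$, and $Y$ carries a smooth function $\chi$ with $\bar\nabla^2\chi>0$.*

For $\chi$ we take the squared distance to a point of $M$. The leaf $S\times\{t\}$ has second fundamental form $\frac12\partial_tg_t$, which is at least $A_0$ for $t\geq0$. These leaves are thus strictly convex whenever $\Sigma_0$ is.

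We extend functions and vector fields on $S$ to $Y$ so as to be independent of $t$. The graph of $u$ has exterior normal
$$
N=\nu\,\bar\nabla(t-u),\qquad \nu=\langle\partial_t,N\rangle=(1+|du|_{g_u}^2)^{-1/2}.
$$
Its second fundamental form is $\nu\,h[u]$, where $h[u]$ is the restriction of $\bar\nabla^2(t-u)$ to the graph, viewed as a form on $S$. Denote its Gaussian curvature by $K[u]$. In the charts of a fixed finite atlas of $S$,
$$
h[u]=-D^2u+P(x,u,Du),\qquad K[u]=\omega(x,u,Du)\det h[u],\tag{1}
$$
where the matrix $P$ and the positive function $\omega$ are smooth and are determined by $\bar g$ and its first derivatives. For a constant $t$, $K[t]$ is the curvature of the corresponding leaf.

Let $r$ be a smooth function on $S$, positive in the interior and equal near $\Gamma$ to the $g_0$-distance to $\Gamma$. Near $\Gamma$ we use collar coordinates $(y,r)$, with Greek indices for the directions along $\Gamma$. Fix $\Lambda>0$ such that $\hat u$ is $\Lambda$-Lipschitz for $g_0$ and $\hat u\leq\Lambda r$.

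For $y\in\Gamma=\Gamma\times\{0\}$ and $p\in\mathbb R$, define
$$
Q(y,p)=\bar\nabla^2(t-pr)\big|_{T_y\Gamma}=\big(P_{\alpha\beta}(y,0,p\,dr)\big).
$$
This form is affine in $p$. If $u$ vanishes on $\Gamma$, then by (1),
$$
h[u]\big|_{T_y\Gamma}=Q(y,u_r(y)).\tag{2}
$$

## 3 - The Weak Barrier.

The curvature hypotheses on $\hat\Sigma$ enter only through the following property.

**(B)** *If $v$ is $C^2$ near an interior point $x$ of $S$, and if $v\leq\hat u$ with equality at $x$, then at $x$,*
$$
|dv|_{g_0}\leq\Lambda,\qquad h[v]\geq\epsilon g_0,\qquad K[v]\geq k+\epsilon.
$$

The first inequality is the Lipschitz bound. For the others, every exterior tangent to $\hat\Sigma$ over $x$ is also an exterior tangent to the graph of $v$, so the second fundamental form of this graph is at least that of the tangent. The graph thus inherits both lower bounds. Finally, $\nu\leq1$ and the induced metric is at least $g_0$.

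**Lemma 3.1**

*For all sufficiently small $\delta\in(0,\delta_0)$, the following holds. If $u\in C^2(S)$ vanishes on $\Gamma$, if $0\leq u<\hat u+\delta$, and if $K[u]\leq k$, then $u\leq\hat u$.*

**Proof:** Otherwise $u-\hat u$ has a maximum $m\in(0,\delta)$ at an interior point $x$, and (B) applies there to $v=u-m$. The functions $u$ and $v$ have the same derivatives, and their gradient at $x$ is bounded by $\Lambda$. By (1), $h[u]-h[v]=O(m)$ at $x$, and the two values of $\omega$ have ratio $1+O(m)$. Since $h[v]\geq\epsilon g_0$, there is a constant $C$, independent of $u$, such that
$$
h[u]\geq(1-Cm)h[v],\qquad K[u]\geq(1-Cm)^{n+1}\big(k(x,\hat u(x))+\epsilon\big).
$$
For small $\delta$, the last expression exceeds $k(x,\hat u(x)+m)$, contrary to hypothesis. $\square$

**Lemma 3.2**

*Let $u\in C^2(S)$ vanish on $\Gamma$ and satisfy $u\leq\hat u$. For every $y\in\Gamma$, there exists $p\in[u_r(y),\Lambda]$ such that $Q(y,p)\geq\epsilon g_0$.*

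*Remark:* When $\hat u$ is smooth, one simply takes $p=\hat u_r(y)$.

**Proof:** We work in a small, closed half-ball in collar coordinates $x$ centred at $y$. For small $\sigma>0$, set
$$
v_\sigma=u-|x|^4+\sigma\log r.
$$
The function $\hat u-v_\sigma$ is at least $|x|^4$ and tends to $+\infty$ along $\Gamma$. Its value at the point $(y,\sigma)$ tends to $0$ with $\sigma$. It therefore attains its minimum at a point $x_\sigma\notin\Gamma$, and $x_\sigma\to y$. Thus (B) applies at $x_\sigma$ to $v_\sigma$ plus a constant. At this point,
$$
dv_\sigma=(u_r(y)+\sigma/r)\,dr+o(1),\qquad (v_\sigma)_{\alpha\beta}=o(1),\qquad \hat u=o(1).
$$
By the first inequality of (B), $dv_\sigma(x_\sigma)$ subconverges to $p\,dr$ for some $p\in[u_r(y),\Lambda]$. By (1), the second inequality of (B), restricted to the Greek directions, gives $Q(y,p)\geq\epsilon g_0$ in the limit. $\square$

## 4 - First Order Bounds.

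In Sections 4 to 7, $\bar g$ is any metric satisfying (C), $\phi$ is a smooth, positive function on $Y$, and $b>0$. We consider the graph $\Sigma$ of a function $u\in C^\infty(S)$ such that
$$
h[u]>0,\qquad K[u]=\phi(x,u),\qquad 0\leq u\leq\hat u,\qquad h[u]\big|_{T\Gamma}\geq b\,g_0.\tag{3}
$$
The positive constants $C$ and $c$, and those implicit in $O(\cdot)$, depend only on $\bar g$, $\chi$, $\phi$, $\Lambda$, $b$ and on auxiliary objects chosen independently of $u$. The same constants and auxiliary objects will serve for all sufficiently small $C^\infty$ perturbations of $g_t$ and $\phi$.

**Lemma 4.1**

*The function $\nu$ is at least $c$. Equivalently, $|Du|\leq C$.*

**Proof:** Let $V=\partial_t-\nu N$ be the gradient of $t$ along $\Sigma$, and let $N'=N-\nu\partial_t$. Both have squared length $1-\nu^2$. Since $\bar\nabla^2t(\partial_t,\cdot)=0$,
$$
V\nu=A(V,V)+\bar\nabla^2t(V,N)=A(V,V)-\nu\,\bar\nabla^2t(N',N').
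$$
Choose $\gamma>\sup_Y|\bar\nabla^2t|$. Then $V(\log\nu+\gamma t)>0$ wherever $V\neq0$. The minimum of $\log\nu+\gamma t$ is thus attained either where $\nu=1$, or on $\Gamma$, where $0\leq u_r\leq\Lambda$. Hence $\nu\geq e^{-\gamma T}(1+\Lambda^2)^{-1/2}$. $\square$

By (1), a bound for $A$ at any point is now equivalent to a bound for $D^2u$ at that point.

## 5 - Interlude - A Maximum Principle.

We write $\nabla$, or a semicolon, for covariant differentiation along $\Sigma$. At each point we use an orthonormal basis $(e_i)$ of eigenvectors of $A$, with eigenvalues $\lambda_i>0$, and we set
$$
Lf=\sum_i\frac{f_{;ii}}{\lambda_i},\qquad H=\sum_i\lambda_i,\qquad \tau=\sum_i\frac1{\lambda_i}.
$$
Since $\prod_i\lambda_i=\phi$,
$$
\tau\geq n\phi^{-1/n},\qquad H\leq n\phi\,\tau^{n-1}.\tag{4}
$$
In particular, every bounded term is $O(\tau)$.

**Lemma 5.1**

*Let $F$ be a smooth function on an open subset of the interior of $\Sigma$ such that*
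$$
LF\geq-C(\tau+|\nabla F|).\tag{5}
$$
*Let $\psi$ be a smooth function defined near this set in $Y$, with $\bar\nabla^2\psi\geq c\,\bar g$ and $|d\psi|\leq C$. There exist constants $\beta_0$ and $C_1$ such that, for every $\beta\geq\beta_0$, $H\leq C_1$ at every local maximum of $F+\beta\psi$.*

*Remark:* It will be essential that $C_1$ does not depend on $\beta$.

**Proof:** Along $\Sigma$ we have $\nabla^2\psi=\bar\nabla^2\psi-d\psi(N)A$, so that $L\psi\geq c\tau-nC$. At a local maximum, $|\nabla F|=\beta|\nabla\psi|\leq C\beta$. Thus, for $\beta\geq\beta_0:=2C/c$,
$$
0\geq L(F+\beta\psi)\geq\beta\big(\tfrac12c\tau-C^2-nC\big).
$$
This bounds $\tau$ independently of $\beta$, and (4) then bounds $H$. $\square$

## 6 - Second Order Bounds at the Boundary.

The object of this section is the following estimate.

**Proposition 6.1**

*If $u$ satisfies (3), then $H\leq C$ along $\Gamma$.*

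We first construct the two functions to which Lemma 5.1 will be applied.

**Lemma 6.2**

*There exist $r_0>0$ and a smooth function $\rho$ on $\{r\leq r_0,\ 0\leq t\leq\Lambda r_0\}$, both independent of $u$, such that:*

*(i) $\rho$ vanishes on $\Gamma$ and $\bar\nabla^2\rho>0$; and*

*(ii) $\partial_r\big[\rho(y,r,u(y,r))\big]\leq-c$ for $r\leq r_0$.*

**Proof:** By (2) and (3), every pair $(y,u_r(y))$ lies in the compact set
$$
\mathcal C=\{(y,p)\in\Gamma\times[0,\Lambda]\ :\ Q(y,p)\geq\tfrac12b\,g_0\}.
$$
The factor $\frac12$ allows the same set to be used for nearby metrics.

Given $y_0\in\Gamma$, choose a number $a$ slightly greater than the largest $p$ for which $(y_0,p)\in\mathcal C$. By continuity and compactness, for all $y$ near $y_0$,
$$
Q(y,a)>0,\qquad\text{and}\qquad a>p\ \text{ whenever }(y,p)\in\mathcal C.
$$
Both conditions are convex in $a$. A partition of unity therefore gives a smooth function $a$ on $\Gamma$ satisfying them everywhere. By compactness, $a(y)-p\geq2c$ on $\mathcal C$. Define
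$$
\rho=t-a(y)r+B(t^2+r^2).
$$
Along $\Gamma$, the Hessian of $t-ar$ restricts on $T\Gamma$ to $Q(y,a(y))>0$. The Hessian of $t^2+r^2$ there is $2(dt^2+dr^2)$, which is non-negative with kernel $T\Gamma$. We may thus fix $B$ so large that $\bar\nabla^2\rho>0$ along $\Gamma$, and (i) holds for small $r_0$.

Since $h[u]>0$, (1) and Lemma 4.1 give $u_{rr}\leq C$. Together with $0\leq u\leq\Lambda r$, this yields
$$
\partial_r\big[\rho(y,r,u)\big]=u_r-a+2B(uu_r+r)\leq-2c+Cr.
$$
Reducing $r_0$ gives (ii). $\square$

**Lemma 6.3**

*For any fixed smooth vector field $X$ on $S$, the function $F=e^{Xu}$ satisfies (5).*

**Proof:** Let $Z$ be a fixed vector field on $Y$, and let $f=\langle Z,N\rangle$. Differentiating twice along $\Sigma$, we obtain
$$
f_{;i}=\lambda_i\langle Z,e_i\rangle+\langle\bar\nabla_{e_i}Z,N\rangle,\qquad
f_{;ii}=\sum_jA_{ij;i}\langle Z,e_j\rangle-\lambda_i^2f+O(1+\lambda_i).
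$$
The Codazzi equation gives $A_{ij;i}=A_{ii;j}+O(1)$. The derivative of $\log\det A=\log\phi$ gives $\sum_iA_{ii;j}/\lambda_i=O(1)$. Hence
$$
Lf=-Hf+O(\tau).
$$
Now let $w=Xu$, which is bounded by Lemma 4.1. The choices $Z=\partial_t$ and $Z=-X$ give $f=\nu$ and $f=w\nu$ respectively. The terms containing $H$ therefore cancel in
$$
\nu Lw+2\sum_i\frac{w_{;i}\nu_{;i}}{\lambda_i}=L(w\nu)-wL\nu=O(\tau).
$$
Since $\nu\geq c$ and $|\nu_{;i}|\leq C(1+\lambda_i)$,
$$
e^{-w}LF=Lw+\sum_i\frac{w_{;i}^2}{\lambda_i}\geq-C\tau-C|\nabla w|+\sum_i\frac{w_{;i}^2-C|w_{;i}|}{\lambda_i}.
$$
The last sum is at least $-C^2\tau/4$, which proves (5). $\square$

**Proof of Proposition 6.1:** Let $X$ be a vector field on $\Gamma$, extended to $S$ so as to equal $X^\alpha(y)\partial_\alpha$ on the collar $\{r\leq r_0\}$. Let $F=e^{Xu}$, and consider $F+\beta\rho$ on the part of $\Sigma$ lying over this collar.

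On $\{r=0\}$ this function equals $1$. On $\{r=r_0\}$ it is at most $C-\beta cr_0$, by Lemma 6.2(ii). Suppose that it has an interior maximum for some $\beta\geq\beta_0$. By Lemmas 6.3 and 5.1, $H$ is bounded there independently of $\beta$, and so are $D^2u$ and $|\nabla F|$. On the other hand, by Lemmas 6.2(ii) and 4.1, at this point,
$$
|\nabla F|=\beta|\nabla\rho|\geq c\beta.
$$
We may thus fix $\beta$, independently of $u$, so large that there is no interior maximum and $F+\beta\rho\leq1$ throughout the collar. Differentiating at $r=0$ gives
$$
X^\alpha u_{\alpha r}\leq\beta(a-u_r)\leq C.
$$
Applying this to $\pm X$, for finitely many fields $X$ spanning $T\Gamma$, we bound the mixed derivatives $u_{\alpha r}$ along $\Gamma$.

It remains to use the equation. Write $h=h[u]$ and $h'=(h_{\alpha\beta})$. Along $\Gamma$,
$$
0<h_{rr}=\frac{\det h}{\det h'}+\sum_{\alpha,\beta}(h'^{-1})^{\alpha\beta}h_{\alpha r}h_{\beta r}\leq C,
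$$
because $\det h=\phi/\omega$ is bounded and $h'\geq b\,g_0$. Since $h'$ is bounded by (2), all the components of $h$ are bounded. $\square$

## 7 - Second Order Bounds in the Interior.

We now extend the estimate to the whole of $\Sigma$.

**Proposition 7.1**

*If $u$ satisfies (3), then $H\leq C$ over $\Sigma$.*

**Lemma 7.2**

*The mean curvature satisfies $L\log(1+H)\geq-C\tau$.*

**Proof:** The error term in the Codazzi equation is the ambient curvature tensor with $N$ as one of its arguments. Its covariant derivative along $\Sigma$ is thus $O(1+H)$. By the Gauss equation, the plane spanned by $e_i$ and $e_j$ has sectional curvature $\lambda_i\lambda_j+O(1)$ in $\Sigma$. We apply the Codazzi equation, commute derivatives, and apply it again, to obtain Simons' identity in the form
$$
A_{jj;ii}=A_{ii;jj}+\lambda_i\lambda_j(\lambda_j-\lambda_i)+O(1+H).
$$
Differentiating $\log\det A=\log\phi$ twice gives
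$$
\sum_i\frac{A_{ii;jj}}{\lambda_i}=\sum_{i,m}\frac{A_{im;j}^2}{\lambda_i\lambda_m}+(\log\phi)_{;jj}
\geq\sum_i\frac{A_{ij;j}^2}{\lambda_i\lambda_j}-C(1+H).
$$
Since $\sum_{i,j}\lambda_j(\lambda_j-\lambda_i)=n\sum_j\lambda_j^2-H^2\geq0$, these two relations yield
$$
LH\geq\sum_{i,j}\frac{A_{ij;j}^2}{\lambda_i\lambda_j}-C(1+H)\tau.
$$
Next, $H_{;i}=O(1)+\sum_jA_{ij;j}$ by the Codazzi equation. The Cauchy-Schwarz inequality with weights $1,\lambda_1,\dots,\lambda_n$ therefore gives
$$
\frac{H_{;i}^2}{1+H}\leq C+\sum_j\frac{A_{ij;j}^2}{\lambda_j}.
$$
Consequently,
$$
(1+H)\,L\log(1+H)=LH-\sum_i\frac{H_{;i}^2}{\lambda_i(1+H)}\geq-C(1+H)\tau.\qquad\square
$$

**Proof of Proposition 7.1:** Apply Lemma 5.1 with $F=\log(1+H)$ and $\psi=\chi$. At a maximum point of $F+\beta_0\chi$, $H$ is bounded, by that lemma if the point is interior and by Proposition 6.1 otherwise. Since $\chi$ is bounded, $F$ is bounded everywhere. $\square$

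## 8 - Compactness and Existence.

We quote the following local regularity theorem. It combines the $C^{2,\alpha}$ estimate for concave, uniformly elliptic equations of Evans [4], Krylov [12] and Caffarelli, Kohn, Nirenberg & Spruck [3] with Schauder theory (see [8, Chapters 6 and 17]).

*Let $P$ and $G$ be smooth, and let $u$ be a $C^{2,\alpha}$ solution of*
$$
\log\det\big(-D^2u+P(x,u,Du)\big)=G(x,u,Du),
$$
*either on a ball, or on a half-ball with $u=0$ on the flat face. Suppose that $\|u\|_{C^2}\leq C$ and $-D^2u+P\geq c\operatorname{Id}$. Then $u$ is smooth on every smaller concentric closed ball or half-ball. Each of its $C^m$ norms there is bounded in terms of $n$, $m$, $C$, $c$, the radii, and local bounds for $P$, $G$ and their derivatives.*

**Lemma 8.1**

*Let $\bar g_m\to\bar g$ be a smoothly convergent sequence of metrics, all of which, including the limit, satisfy (C). Let $\phi_m\to\phi>0$ smoothly. If $u_m$ satisfies (3) for $(\bar g_m,\phi_m)$, with $b$ independent of $m$, then a subsequence converges in $C^\infty(S)$ to a solution of (3) for $(\bar g,\phi)$.*

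**Proof:** Lemma 4.1 and Proposition 7.1 bound $u_m$ in $C^2$. Since $\det h[u_m]$ is bounded away from zero, $h[u_m]$ is uniformly positive definite. We conclude by the regularity theorem and the Arzelà-Ascoli Theorem. $\square$

By Sections 2 and 3, the next lemma contains Theorem 1.1 for strictly convex $\Sigma_0$.

**Lemma 8.2**

*Suppose that (B) and (C) hold, that $K[0]<k$, and that the leaves $S\times\{t\}$ are strictly convex for $0\leq t\leq T$. Then there exists $u\in C^\infty(S)$ such that $0\leq u\leq\hat u$, $h[u]>0$ and $K[u]=k$.*

**Proof:** Set $q(x,t)=K[t](x)/k(x,t)$. Choose $\delta$ as in Lemma 3.1, and so small that, for $-\delta\leq t\leq0$, the leaves are strictly convex and $q<1$. Choose $\mu>0$ such that
$$
\partial_t\log q+\mu>0\quad\text{on }S\times[-\delta,T].
$$
For $s\in[0,1]$, define
$$
\phi_s(x,t)=k(x,t)\,\big(q(x,0)e^{-\mu t}\big)^{1-s}.
$$
Then $\phi_1=k$. Since $qe^{\mu t}$ is strictly increasing in $t$, and $q<1$ for $-\delta\leq t\leq0$:

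(a) $K[t]<\phi_s$ for $-\delta\leq t<0$;

(b) $\phi_s\leq k$ for $t\geq0$; and

(c) $K[t]>\phi_0$ for $t>0$, with equality for $t=0$.

Fix $\alpha\in(0,1)$. In the Banach space of $C^{2,\alpha}$ functions on $S$ vanishing on $\Gamma$, consider the open set
$$
U=\{u\ :\ h[u]>0,\ -\delta<u<\hat u+\delta\}.
$$
Define the smooth map $\Phi:[0,1]\times U\to C^{0,\alpha}(S)$ by
$$
\Phi(s,u)=\log K[u]-\log\phi_s(\cdot,u).
$$
By (1), $D_u\Phi$ is an elliptic operator with principal part $-h^{ij}\partial_i\partial_j$, where $(h^{ij})=h[u]^{-1}$. By Schauder theory, it is Fredholm of index zero. We verify the remaining hypotheses of Lemma A.1.

*Every zero lies between the barriers.* Let $\Phi(s,u)=0$. If $u$ had a negative minimum $t$, then at the minimum point (1) would give $0<h[u]\leq h[t]$. Hence $\phi_s=K[u]\leq K[t]$ there, contradicting (a). Thus $u\geq0$. By (b), $K[u]\leq k$, and by Lemma 3.1, $u\leq\hat u$.

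*The set of zeros is compact.* Every zero is smooth, by the regularity theorem. For $y\in\Gamma$, let $p$ be given by Lemma 3.2. Then $0\leq u_r(y)\leq p$ and $Q(y,p)\geq\epsilon g_0$. Also $Q(y,0)\geq c\,g_0$, since the leaf $t=0$ is strictly convex. As $Q$ is affine in its second argument,
$$
Q(y,u_r(y))\geq\min(c,\epsilon)\,g_0.
$$
All zeros thus satisfy (3) with the same $b$. By Lemma 8.1, every sequence of zeros subconverges to a solution of (3), and this limit lies in $U$.

*For $s=0$ there is exactly one zero, and it is non-degenerate.* By (c), $\Phi(0,0)=0$. If another zero $u$ of $\Phi(0,\cdot)$ existed, it would have a positive maximum $t$. There $h[u]\geq h[t]>0$, so that $\phi_0=K[u]\geq K[t]$, contradicting (c). The zeroth order coefficient of $D_u\Phi(0,0)$ is found by differentiating the formula for $\Phi$ along constant functions, and equals $\partial_t\log q+\mu>0$. An element of the kernel therefore has neither a positive maximum nor a negative minimum. The operator is thus injective, and hence invertible.

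By Lemma A.1, $\Phi(1,\cdot)$ has a zero, and this is the required function. $\square$

## 9 - Weakly Convex Bases.

When $A_0$ is only non-negative, we make the leaves strictly convex by perturbing the metric.

**Proof of Theorem 1.1:** For small $\eta>0$, let $\bar g^\eta=dt^2+e^{\eta t}g_t$, and mark the associated objects with $\eta$. This metric satisfies (C), with the same $\chi$. Its leaves are strictly convex for $t\geq0$, and $K^\eta[0]<k$. For bounded gradients, $P$ and $\omega$ change by $O(\eta)$. As in the proof of Lemma 3.1, every test function $v$ in (B) thus satisfies
$$
h^\eta[v]\geq(1-C\eta)h[v],\qquad K^\eta[v]\geq(1-C\eta)^{n+1}K[v],
$$
so that (B) holds for $\bar g^\eta$ with $\epsilon/2$ in place of $\epsilon$. Let $u=u^\eta$ be the solution given by Lemma 8.2.

We claim that $u\geq\theta r$ for some $\theta>0$ and all small $\eta$. At a negative minimum of $u-\theta r$, we would have $0\leq u<\theta r$, $Du=\theta Dr$ and $D^2u\geq\theta D^2r$. By (1), at this point,
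$$
0<h^\eta[u]\leq h[0]+C(\theta+\eta)g_0,\qquad k(x,u)=K^\eta[u]\leq K[0]+C(\theta+\eta).
$$
Since $K[0]<k(\cdot,0)$ on the compact set $S$, this is impossible for small $\theta$ and $\eta$, which proves the claim.

Thus $u_r\geq\theta$ on $\Gamma$. Since $Q^\eta(y,0)\geq0$, Lemma 3.2 gives
$$
Q^\eta(y,u_r(y))\geq\frac{u_r(y)}{p}\,Q^\eta(y,p)\geq\frac{\theta\epsilon}{2\Lambda}\,g_0.
$$
The functions $u^\eta$ therefore satisfy (3) with $b$ independent of $\eta$. By Lemma 8.1, they subconverge as $\eta\to0$ to a solution for $\bar g$. $\square$

## 10 - Relations to Earlier Work.

The closest work is [17]. From it we keep the overall plan, the intrinsic operator $L$, and the use of the squared distance in the interior estimate. The remaining ingredients have the following antecedents.

(i) Estimating the mixed derivatives by a barrier and then recovering the double normal derivative from the equation is the method of Caffarelli, Nirenberg & Spruck [2]. Smith gives a geometric version for general curvature functions in [19, §5], with a smooth $\hat\Sigma$.

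(ii) The quadratic term in $\rho$ is akin to the one in Guan's barrier [9]. Extending a strictly convex submanifold to a strictly convex hypersurface is the theme of Ghomi's paper [7]. Defining functions of suitably convex domains are used as barriers by Trudinger, as recalled in [11, §3].

(iii) Lemma 4.1 is the usual gradient estimate for convex graphs; compare Gerhardt [5] and Jiang, Trudinger & Yang [11, §4]. Absorbing first order terms by exponentiation, as in Lemma 6.3, is also used in [11].

(iv) Lemma 7.2 is a hypersurface version of the estimate of Aubin [1] and Yau [21] for the logarithm of the trace.

(v) Continuation by Sard's Theorem from an auxiliary equation with a unique solution is Gerhardt's approach in [6], where it is applied to closed hypersurfaces. A two-step deformation serves a similar purpose in space forms in [20]. Lemma A.1 is a case of Smale's mod 2 degree [16], and a version of its proof appears in [17, §§8 and 10].

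## A - The Parity Lemma.

We include the proof of this standard fact for completeness.

**Lemma A.1**

*Let $E$ and $E'$ be Banach spaces, let $U\subseteq E$ be open, and let $\Phi:[0,1]\times U\to E'$ be smooth, with $D_u\Phi$ everywhere Fredholm of index zero. Suppose that $Z=\Phi^{-1}(0)$ is compact, and that $\Phi(0,\cdot)$ has exactly one zero, at which its derivative is invertible. Then $\Phi(1,\cdot)$ has a zero.*

**Proof:** Assume that it has none. Since $Z$ is compact, there is a finite-dimensional subspace $V\subseteq E'$ such that $\operatorname{Im}D_u\Phi+V=E'$ throughout an open neighbourhood $\Omega$ of $Z$. After shrinking $\Omega$, we may suppose that it misses $\{s=1\}$ and that $\Phi$ maps $\Omega\cap\{s=0\}$ diffeomorphically onto a neighbourhood of $0$. By the Implicit Function Theorem, $W=\Omega\cap\Phi^{-1}(V)$ is a manifold of dimension $\dim V+1$ with boundary $W\cap\{s=0\}$.

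Let $W'$ be a relatively compact, open neighbourhood of $Z$ in $W$. By Sard's Theorem, $\Phi:W'\to V$ has arbitrarily small regular values $v$. When $v$ is small enough, it lies outside the compact set $\Phi(\overline{W'}\setminus W')$ and has exactly one preimage in $W'\cap\{s=0\}$. Then $W'\cap\Phi^{-1}(v)$ is a compact one-dimensional manifold with exactly one boundary point, which is impossible. $\square$

## B - Bibliography.

[1] Aubin T., Équations du type Monge-Ampère sur les variétés kählériennes compactes, *Bull. Sci. Math.* **102** (1978), 63–95

[2] Caffarelli L., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second-order elliptic equations. I, *Comm. Pure Appl. Math.* **37** (1984), 369–402

[3] Caffarelli L., Kohn J. J., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second-order elliptic equations. II, *Comm. Pure Appl. Math.* **38** (1985), 209–252

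[4] Evans L. C., Classical solutions of fully nonlinear, convex, second-order elliptic equations, *Comm. Pure Appl. Math.* **35** (1982), 333–363

[5] Gerhardt C., Closed Weingarten hypersurfaces in Riemannian manifolds, *J. Differential Geom.* **43** (1996), 612–641

[6] Gerhardt C., A general existence proof for non-linear elliptic equations in semi-Riemannian spaces, arXiv:0709.3123

[7] Ghomi M., Strictly convex submanifolds and hypersurfaces of positive curvature, *J. Differential Geom.* **57** (2001), 239–271

[8] Gilbarg D., Trudinger N. S., *Elliptic Partial Differential Equations of Second Order*, Springer, Berlin, (2001)

[9] Guan B., The Dirichlet problem for Monge-Ampère equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature, *Trans. Amer. Math. Soc.* **350** (1998), 4955–4971

[10] Guan B., Spruck J., Boundary value problems on $S^n$ for surfaces of constant Gauss curvature, *Ann. of Math.* **138** (1993), 601–624

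[11] Jiang F., Trudinger N. S., Yang X.-P., On the Dirichlet problem for Monge-Ampère type equations, arXiv:1303.0595

[12] Krylov N. V., Boundedly inhomogeneous elliptic and parabolic equations in a domain, *Izv. Akad. Nauk SSSR Ser. Mat.* **47** (1983), 75–108

[13] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297

[14] Nehring T., Hypersurfaces of prescribed Gauss curvature and boundary in Riemannian manifolds, *J. Reine Angew. Math.* **501** (1998), 143–170

[15] Rosenberg H., Spruck J., On the existence of convex hypersurfaces of constant Gauss curvature in hyperbolic space, *J. Differential Geom.* **40** (1994), 379–409

[16] Smale S., An infinite dimensional version of Sard's theorem, *Amer. J. Math.* **87** (1965), 861–866

[17] Smith G., Compactness results for immersions of prescribed Gaussian curvature I - analytic aspects, arXiv:0912.0248

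[18] Smith G., Compactness for immersions of prescribed Gaussian curvature II - geometric aspects, arXiv:1002.2982

[19] Smith G., The Plateau problem for convex curvature functions, arXiv:1008.3545

[20] Sui Z., Strictly locally convex hypersurfaces with prescribed curvature and boundary in space forms, arXiv:1805.08107

[21] Yau S.-T., On the Ricci curvature of a compact Kähler manifold and the complex Monge-Ampère equation. I, *Comm. Pure Appl. Math.* **31** (1978), 339–411
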